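\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\es}{\varnothing}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Universality of the holographic entropy cone\\ and the number of its facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holographic entropy cone $H_n$ consists of the minimum-cut vectors of weighted graphs with $n$ terminals and a sink. Its facets, the holographic entropy inequalities, have been classified only for $n\le5$. We prove that $H_n$ is universal. For a constant $c>0$, every pointed rational cone of dimension at most $c2^n/n^3$ that is a projection of a linear system with at most $2^{c2^n/n^3}$ bits is the quotient of one face of $H_n$ by another. The converse holds with the bounds $2^n$ and $2^{O(2^n/\sqrt n)}$. This determines, up to $O(\log n)$ terminals, which polyhedra occur in $H_n$. It follows that the numbers of facets and of extreme rays of $H_n$ are triply exponential: both are $2^{2^{2^{n-\Theta(\log n)}}}$. Almost every facet has a coefficient with doubly exponentially many digits.
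\end{abstract}

\tableofcontents

\section{Introduction}

Bao et al.\ \cite{Bao} showed that the entropy vectors given by the Ryu--Takayanagi formula for $n$ regions are the minimum-cut vectors of weighted graphs. They form a rational polyhedral cone $H_n$, the holographic entropy cone (HEC), and the central problem about it is to describe its facets for all $n$. Avis and Hern\'andez-Cuenca \cite{AH} developed the polyhedral theory of the HEC and asked for an explicit $H$- or $V$-representation. They also remarked that, cut functions aside, it seems unrelated to other known polyhedra.

The facets are known for $n\le5$ \cite{HC}, and many have been found for $n=6$ \cite{HHJ}. Two infinite families are known \cite{CSWZ,CLY}. With their lifts and permutations they give $2^{O(n\log n)}$ facets, and we know of no larger lower bound in the literature. General forms have been conjectured for all facets \cite{HHJ,HL} and all extreme rays \cite{HHR}, and Ju and Czech \cite{JC} recently refuted some of these conjectures by examples with $n=7$.

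We show that the face structure of the HEC contains that of every rational polyhedral cone, and we determine how many terminals this takes. Call the quotient of a face of $H_n$ by a subface a \emph{minor} of $H_n$. The face lattice of a minor is an interval in the face lattice of $H_n$. The \emph{size} of a cone is the number of bits needed to write it as a projection of a linear system. Precise definitions are in Section~\ref{defs}.

\begin{theorem}\label{main}
There are constants $c,c'>0$ such that the following hold for all large $n$.
\begin{enumerate}[label=(\alph*)]
\item Every pointed rational cone of dimension at most $c2^n/n^3$ and size at most $2^{c2^n/n^3}$ is a minor of $H_n$.
\item Every minor of $H_n$ has dimension less than $2^n$ and size at most $2^{c'2^n/\sqrt n}$.
\end{enumerate}
\end{theorem}

Thus the least $n$ for which a cone $C$ is a minor of $H_n$ is $\log_2\kappa+O(\log\log\kappa)$, where $\kappa$ is the larger of $\dim C$ and the logarithm of the size of $C$. A linear system can have a projection with exponentially many facets, and this leads to our second result.

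\begin{theorem}\label{count}
There are constants $c,c'>0$ such that, for all large $n$, the number of facets and the number of extreme rays of $H_n$ both lie between
\[
2^{2^{c2^n/n^3}}\qquad\text{and}\qquad 2^{2^{c'2^n/\sqrt n}} .
\]
When written with coprime integer entries, all but a fraction $o(1)$ of the facets and of the extreme rays have an entry with at least $2^{c2^n/n^3}$ binary digits.
\end{theorem}

For comparison, the submodular cone has only $O(n^22^n)$ facets, and hence at most doubly exponentially many extreme rays.

Universality theorems are known for travelling salesman polytopes \cite{BS}, three-way transportation polytopes \cite{DO} and local marginal polytopes \cite{PW}. There the host polytope lives in a space of dimension at least comparable to the size of the description being encoded. Here that dimension is polynomial in the dimension of the encoded cone and in the \emph{logarithm} of its size.

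The proof is a chain of three reductions. After the preliminaries of Section~\ref{defs}, we construct in Section~\ref{lp} one cone, described by a small Boolean circuit, that has all cones of a given dimension and size as minors. In Section~\ref{automata} we evaluate the circuit by many small automata. In Section~\ref{graphs} we encode the automata in a graph, with logarithmically many terminals, and show that every point on the resulting face of $H_n$ arises from such an encoding. Section~\ref{facets} completes the proofs and gives some applications. Borrowed ideas are credited where they are used.

\section{Definitions and basic results}\label{defs}

We use the notation of \cite{AH}. Give the edges of the complete graph $K_N$ nonnegative weights. The vertices in $[n]=\{1,\dots,n\}$ are \emph{terminals}, the vertex $N>n$ is the \emph{sink}, and the others are \emph{bulk} vertices. For $I\subseteq[n]$, let $S_I$ be the least weight of the cut defined by a set $W\subseteq[N-1]$ with $W\cap[n]=I$. The cone $H_n$ is the set of all vectors $S=(S_I)_{I\ne\es}$ obtained in this way, for all $N$. It is pointed, full-dimensional, rational and polyhedral \cite{Bao,AH}. It is isomorphic to the face $S_{\{n+1\}}=0$ of $H_{n+1}$.

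\subsection{Minors and size}

All cones in this paper are polyhedral.

\begin{definition}
Let $F_0\subseteq F$ be faces of a pointed cone $K$. We write $F/F_0$ for the image of $F$ in $\spn F/\spn F_0$. A \emph{minor} of $K$ is a cone linearly isomorphic to some $F/F_0$.
\end{definition}

The faces of $F/F_0$ correspond to the faces between $F_0$ and $F$, so a minor of a minor is a minor. Each facet of $F/F_0$ is cut out by a facet of $K$, and each of its extreme rays is the image of an extreme ray of $K$. Hence a minor has no more facets, and no more extreme rays, than $K$. The same is not true of projections.

\begin{lemma}\label{crit}
Let $F$ be a face of $K$, and let $\pi$ be a linear map on $\spn F$ such that $\pi(F)$ is pointed. Put $F_0=F\cap\ker\pi$. If $F_0$ spans $\ker\pi$, then $\pi(F)$ is a minor of $K$.
\end{lemma}

\begin{proof}
The set $F_0$ is the preimage in $F$ of the face $\{0\}$ of $\pi(F)$, so it is a face. The map $\pi$ induces an isomorphism from $F/F_0$ to $\pi(F)$.
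\end{proof}

\begin{definition}
A cone has \emph{size} at most $L$ if it is linearly isomorphic to $\{Bx: Ax=0,\ x\ge0\}$ for integer matrices $A,B$ that can be written down with $L$ bits.
\end{definition}

Inequalities can be included by using slack variables. We use the standard polynomial bounds on the bit lengths of solutions, extreme rays and kernels of rational systems \cite[Chapters 3 and 10]{Sch}.

\subsection{An extended formulation of the HEC}

The next result gives Theorem~\ref{main}(b). It rests on the counting argument of \cite[Corollary 1]{AH}.

\begin{proposition}\label{upper}
Every minor of $H_n$ has size $2^{O(2^n/\sqrt n)}$, and $H_n$ has at most $2^{2^{O(2^n/\sqrt n)}}$ faces.
\end{proposition}

\begin{proof}
Let $W_I$ be the inclusion-minimal minimum cut for $I$ in a weighted graph. By \cite[Theorem~1]{AH} it is unique, and $I\subseteq J$ implies $W_I\subseteq W_J$. So for each vertex $v$, the family $\{I:v\in W_I\}$ is an upper set of nonempty subsets of $[n]$. Merging vertices with the same family preserves $S$. Therefore every $S\in H_n$ is realized on the set $\Omega$ of all such upper sets, with $\{\omega\in\Omega:I\in\omega\}$ a minimum cut for each $I$. We have $|\Omega|=2^{O(2^n/\sqrt n)}$ by \cite{KM}.

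A given cut is minimum if and only if there is a feasible flow whose value is the weight of that cut. Using edge weights and one flow for each $I$ as variables, we obtain $H_n=\{Bx:Ax=0,\ x\ge0\}$ with $A,B$ of size $L=2^{O(2^n/\sqrt n)}$.

Every face of $H_n$ is obtained by setting some variables to zero, so there are at most $2^L$ faces. The span of a face $F_0$ is generated by images of extreme rays of $\{x\ge0:Ax=0\}$. It is therefore the kernel of an integer matrix $B'$ of size $L^{O(1)}$, and $F/F_0\cong B'F$.
\end{proof}

\subsection{Polynomials and subspaces}

We need a convenient way to construct points of $H_n$, and a way to analyze arbitrary ones. Put $X=[n-1]$ and
\[
f_S(I)=S_{I\cup\{n\}}\qquad(I\subseteq X).
\]
We identify $I$ with its indicator vector $z\in\{0,1\}^X$. Let $\mE$ be the linear space of vectors with $S_I=\sum_{i\in I}S_{\{i\}}$ for all $I\subseteq X$. By subadditivity, $H_n\cap\mE$ is a face of $H_n$. Part (b) below is the standard graph representation of negative monomials; see \cite{BM,ZCJ}.

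\begin{lemma}\label{poly}~
\begin{enumerate}[label=(\alph*)]
\item The space of $S\in\mE$ for which $f_S$ is affine is spanned by points of $H_n$.
\item Let $\phi(z,y)$ be a multilinear polynomial in $0/1$ variables whose terms of degree at least two have nonpositive coefficients. There is an $S\in H_n\cap\mE$ such that $f_S(z)-\min_y\phi(z,y)$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space has dimension $2n-1$. It contains the $2n-1$ independent vectors realized by a single edge $(i,n)$, $(i,N)$ or $(n,N)$, where $i\in X$.

(b) For $0/1$ variables we have
\[
-\xi_1\cdots\xi_r=\min_{\eta\in\{0,1\}}\eta\,(r-1-\xi_1-\dots-\xi_r),\qquad -2\eta\xi=|\eta-\xi|-\eta-\xi .
\]
Apply these identities to each nonlinear term, with a new variable $\eta$ each time. Up to an affine function of $z$, we are now minimizing the weight of a cut plus a linear term $\sum_v h_vy_v$. The graph has the old and new auxiliary variables $y_v$ as bulk vertices, and no edge joins two terminals.

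Join each bulk vertex $v$ to terminal $n$ with weight $K$, and to the sink with weight $K+h_v$, where $K$ is large. For cuts containing $n$, these edges contribute $\sum_vh_vy_v$ plus a constant. For cuts avoiding $n$, they force all bulk vertices to the side of the sink, so $S\in\mE$.
\end{proof}

For subspaces $V_i$ of a vector space, write $V_I=\sum_{i\in I}V_i$. The next lemma is a form of the known fact that holographic entropies come from stabilizer states \cite{Hay}. We deduce it from the representability of gammoids \cite{Mas,IP}: given a digraph and a set $O$ of its vertices, one can assign real vectors to the vertices so that the rank of each vertex set is the maximum number of vertex-disjoint paths from $O$ to that set.

\begin{lemma}\label{linear}
Let $S\in H_n$ be rational. After multiplying $S$ by a positive integer, there are finite-dimensional subspaces $V_i$, $i\in X$, such that $f_S(I)-\dim V_I$ is affine.
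\end{lemma}

\begin{proof}
With the graph and its minimum cuts fixed, realizing $S$ is a rational linear system in the weights. After scaling we may thus take integer weights, and regard them as parallel unit edges. Subdivide every edge, and then replace each edge by two opposite arcs. Form a digraph whose vertices are these arcs, with $e\to e'$ when the head of $e$ is a bulk vertex and is the tail of $e'$. Let $O$ be the set of arcs leaving the terminals and the sink.

Let $\widetilde V_i$ be spanned by the vectors of the arcs entering or leaving terminal $i$. For $I\subseteq[n]$, the arcs leaving $I$ give $\sum_{i\in I}\deg i$ trivial paths, and no more paths can start there. By Menger's theorem, the maximum number of disjoint paths that start elsewhere in $O$ and end at arcs entering $I$ is $S_I$. Hence $\dim\widetilde V_I=S_I+\sum_{i\in I}\deg i$. Take $V_i=(\widetilde V_i+\widetilde V_n)/\widetilde V_n$.
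\end{proof}

\section{A universal linear system}\label{lp}

Let $m$ be a power of two and $D=m^3$. List the linear forms $x_a+x_b-x_c$, $(a,b,c)\in[m]^3$, in lexicographic order as $\ell_1,\dots,\ell_D$. For $d\le m$ and $E\subseteq[D]$, put
\[
C_E=\{(x_1,\dots,x_d): x\in\RR^m_{\ge0},\ \ell_k(x)=0\text{ for all }k\in E\}.
\]

\begin{lemma}\label{normal}
A pointed cone $C$ of dimension $d-1\ge1$ and size at most $L$ is isomorphic to some $C_E$ with $m\le L^{O(1)}$.
\end{lemma}

\begin{proof}
Write $C=\{Bx:Ax=0,\ x\ge0\}$. By deleting rows we may assume that $B$ has $d-1$ rows $B_i$. Since $C$ is pointed, some row vector $p$ satisfies $py\ge|y_i|$ for all $y\in C$ and all $i$. By Farkas' lemma, this condition says that $pB\pm B_i+r_i^{\pm}A\ge0$ for suitable row vectors $r_i^\pm$. So we can choose $p$ integral and of size $L^{O(1)}$.

The injective map $y\mapsto(py,\,py+y_1,\dots,py+y_{d-1})$ sends $C$ into $\RR^d_{\ge0}$. Introduce these $d$ coordinates as the first variables. Write every equation with nonnegative coefficients on both sides, and evaluate each side by doublings and additions, using a new variable for each step. A zero variable is given by $x_a+x_a=x_a$, and the two sides are equated by adding it to one of them.
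\end{proof}

We will select the set $E$ by choosing an edge of a polygon. Let $\tau(t)=\min\{2t,2-2t\}$. Let $\phi_D$ be the piecewise linear function on $[0,1]$ that interpolates $t(1-t)$ at the multiples of $2^{-D}$. The polygon
\[
\Pi_D=\{(t,y):0\le t\le1,\ 0\le y\le\phi_D(t)\}
\]
has $2^D+1$ vertices and as many edges. Its small extended formulation goes back to the folding construction of Ben-Tal and Nemirovski \cite{BN}; see \cite{BFMP,Yar} for the parabola.

\begin{lemma}\label{fold}
For any $D\ge1$, the nonnegative solutions of
\[
u_k\le2u_{k-1},\qquad u_k\le2-2u_{k-1},\qquad 4y_{k-1}=u_k+y_k\quad(k\in[D]),\qquad y_D=0
\]
project onto $\Pi_D$ under $(u_0,y_0)$. We have $y_0=\phi_D(u_0)$ if and only if $u_k=\tau(u_{k-1})$ for all $k$.
\end{lemma}

\begin{proof}
We have $4\phi_j(t)=\tau(t)+\phi_{j-1}(\tau(t))$, because both sides agree at the multiples of $2^{-j}$ and are linear in between. The function $u+\phi_{j-1}(u)$ interpolates $u(2-u)$, so it is strictly increasing. Starting from $\phi_0=0$, downward induction gives $y_k\le\phi_{D-k}(u_k)$, with equality exactly when $u_l=\tau(u_{l-1})$ for all $l>k$. Finally, $y_0=0$ is feasible for every $u_0\in[0,1]$, and the projection is convex.
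\end{proof}

Define $\mU_{m,d}$ as the projection onto $(h,u_0,y_0,x_1,\dots,x_d)$ of the nonnegative solutions of
\begin{equation}\label{univ}
u_k\pm\ell_k(x)\le2u_{k-1},\qquad u_k\le2h-2u_{k-1},\qquad 4y_{k-1}=u_k+y_k\quad(k\in[D]),\qquad y_D=0 .
\end{equation}

\begin{proposition}\label{select}
Every $C_E$ is a minor of $\mU_{m,d}$.
\end{proposition}

\begin{proof}
There is an interval between consecutive multiples of $2^{-D}$ in whose interior the iterate $\tau^{k-1}(t)$ is less than $1/2$ for $k\in E$ and greater than $1/2$ for $k\notin E$. Let $G$ be the cone over the upper edge of $\Pi_D$ above this interval. By Lemma~\ref{fold}, the point $(h,u_0,y_0)$ always lies in the cone over $\Pi_D$. So the points of $\mU_{m,d}$ for which it lies in $G$ form a face $F$. Let $\pi$ be the projection onto $(x_1,\dots,x_d)$.

Consider a solution lying over $F$. Lemma~\ref{fold} gives $u_k=2u_{k-1}$ for $k\in E$; this also holds when $h=0$, since then $u=0$. Hence $\ell_k(x)=0$ for $k\in E$, and $\pi(F)\subseteq C_E$.

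Conversely, take the solution $(h,u,y)$ over an interior point of the edge. It has $u_k<2u_{k-1}$ for all $k\notin E$. A large multiple of it therefore satisfies \eqref{univ} together with any given $x\ge0$ that obeys the equations in $E$. So $\pi(F)=C_E$. The kernel of $\pi$ on $\spn F$ is spanned by $G\times\{0\}\subseteq F$, and Lemma~\ref{crit} applies.
\end{proof}

The data of $C_E$ are now carried by the choice of a face. The system \eqref{univ} itself is very regular.

\begin{definition}
A cone \emph{has a circuit with $g$ gates} if it is the projection of $\{x\ge0:Mx=0\}$ onto some \emph{distinguished} coordinates, where:
\begin{enumerate}[label=(\roman*)]
\item $M$ has integer entries in $[-4,4]$, and its rows $j$ and columns $k$ are indexed by all bit strings of two fixed lengths;
\item a Boolean circuit with $g$ gates of fan-in at most two, inputs included, computes $M_{jk}$ from $(j,k)$;
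\item for each distinguished column, some gate of the circuit equals $1$ exactly when $k$ is that column.
\end{enumerate}
\end{definition}

\begin{lemma}\label{circuit}
The cone $\mU_{m,d}$ has a circuit with $O(d+\log m)$ gates.
\end{lemma}

\begin{proof}
Add slack variables to \eqref{univ}. Index each row and column by a tag of constant length and a number in $\{0,\dots,D\}$, filling unused indices with zero rows and columns. An entry in a row numbered $k$ is determined by the tags and by comparing the column number with $k$, with $k-1$, and with the three indices of $\ell_k$. These indices are read from three fields in the binary expansion of $k-1$. This takes $O(\log m)$ gates. A decoder with $O(d+\log m)$ gates recognizes the distinguished columns.
\end{proof}

\section{From circuits to automata}\label{automata}

Our graphs will only be able to inspect one small automaton at a time. We therefore pass to the following model.

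\begin{definition}\label{system}
A \emph{system} has $g$ \emph{components}, a finite set $Q$ of local states, and a finite set $T$ of \emph{moves} with a permutation $\rho$. Add a symbol $*$ fixed by $\rho$, and let $\Sigma=\{(*,t),(t,*):t\in T\}$. For each $\sigma\in\Sigma$ and each component $a$, the system has a partial map $\delta_{\sigma,a}:Q\to Q$. A move $t$ is a \emph{reset} if every $\delta_{(t,*),a}$ is total and constant. We require each orbit of $\rho$ on $T$ to contain a reset.
\end{definition}

A system defines a digraph. Its nodes are the pairs $v=(t,q)$ with $t\in T\cup\{*\}$ and $q\in Q^g$. It has an arc $e=(\sigma,q)$ from $(t,q)$ to $(t',q')$ whenever $\sigma=(t,t')\in\Sigma$ and $q'_a=\delta_{\sigma,a}(q_a)$ for all $a$. We call $t$ and $\sigma$ the \emph{types} of $v$ and $e$. Their \emph{views} from component $a$ are $v_a=(t,q_a)$ and $e_a=(\sigma,q_a)$.

A nonnegative circulation $\mu$ on this digraph is \emph{balanced} if the same flow passes through $(t,q)$ and $(\rho t,q)$, for all $t$ and $q$. Its \emph{marginal vector} lists, for every $a$ and every $\alpha\in\Sigma\times Q$, the total flow on the arcs with $e_a=\alpha$. The marginal vectors of balanced circulations form the \emph{marginal cone} of the system.

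Checking a computation by many small automata that read a common word is an idea of Kozen \cite{Koz}. Here we must also remove from the marginal vector all information about the intermediate steps of the computation.

\begin{proposition}\label{auto}
A cone $C$ that has a circuit with $g$ gates is a minor of the marginal cone of a system with $O(g)$ components, $O(\log g)$ local states and $17$ moves.
\end{proposition}

\begin{proof}
\emph{The circuit.} Add three input bits $s=(s_1,s_2,s_3)$, called \emph{flags}, which feed no gate. Add inputs encoding $b\in\{0,1\}$ and $i\in[4]$. Add gates that compute, in two bits, a \emph{verdict}:
\begin{itemize}[nosep]
\item $+$ if $b=0$ and $M_{jk}\ge i$, and $-$ if $b=0$ and $M_{jk}\le-i$;
\item \textsf{out} if $b=1$ and $k$ is distinguished;
\item \textsf{blank} otherwise.
\end{itemize}
Call $(s,k)$ the \emph{chosen} inputs and $(j,b,i)$ the \emph{random} inputs. Number the gates $1,\dots,G$, where $G=O(g)$, starting with the chosen inputs and placing each gate after its predecessors.

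\emph{The components.} A \emph{transcript} is a bit string made of $G$ blocks of equal length. Block $a$ consists of the number $a$ in binary followed by the value of gate $a$. After each bit a coin $c\in\{0,1\}$ is shown. The value of a random input must equal the coin shown just before it.

There is one component for each gate $a$. It reads the bits and coins, and remembers only the following:
\begin{itemize}[nosep]
\item its position in the current block;
\item whether the digits read so far in this block agree with $a-1$, with $a$, with $G$, and with the number of each predecessor of $a$;
\item whether the previous block had number $a-1$ (true initially for $a=1$);
\item the values announced so far for $a$ and its predecessors;
\item if $a$ is a random input, the coin preceding its value, until that value is read.
\end{itemize}
It forbids any digit that deviates from $a$ in the block after block $a-1$, and it forbids a wrong value in block $a$. After block $G$ it enters a \emph{final} state, where it remembers only the value of gate $a$ and forbids both bits. This takes $O(\log g)$ states. From the initial state $q^0$, the components together allow exactly the transcripts. The only free bits are the values of the chosen inputs.

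\emph{The moves.} There are six moves $t=(\beta,c)$, with $\beta\in\{0,1\}$ and $c\in\mathbb Z_3$, and $\rho(\beta,c)=(\beta,c+1)$. The map $\delta_{(*,t),a}$ is the identity on the states that allow the bit $\beta$, and is undefined elsewhere. For $c\in\{0,1\}$, the map $\delta_{(t,*),a}$ reads the bit $\beta$ and the coin $c$. For $c=2$, the move is a reset to $q^0$.

The other eleven moves are $+$, $-$, \textsf{blank}, and $\textsf{out}_s$ for $s\in\{0,1\}^3$. All are resets to $q^0$. The permutation $\rho$ exchanges $+$ and $-$ and fixes the rest. For these moves, $\delta_{(*,t),a}$ is defined only on final states. The two verdict components require their bits to match the move, and for $\textsf{out}_s$ the flag components require their values to match $s$. These maps erase all values except the flags and the bits of $j$.

\emph{The circulations.} Let $\mu$ be balanced, and let $\mathcal R$ be the set of nodes reachable from $(*,q^0)$. No arc leaves $\mathcal R$, so no flow enters it from outside. A reset node carrying flow feeds $(*,q^0)$, and hence lies in $\mathcal R$. If $((\beta,c),q)$ carries flow, then so does the reset node $((\beta,2),q)$. Both have $(*,q)$ as their only predecessor, so both lie in $\mathcal R$. A node of type $*$ that carries flow feeds one of these nodes, so it too lies in $\mathcal R$. Thus $\mu$ is supported on $\mathcal R$.

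The flow therefore follows transcripts. At each bit it splits into three equal parts, one of which returns to $q^0$. Let $\mu_{s,k}$ be the circulation that does this with chosen inputs $(s,k)$. By symmetry each value of the random inputs reaches a final state with the same flow, and we scale $\mu_{s,k}$ so that this flow is $1$. All transcripts have the same length, so the scaling does not depend on $(s,k)$.

A reachable state $q$ determines the part of the transcript read so far. Hence the only freedom in $\mu$ is at the values of the chosen inputs, and $\mu=\sum x_{s,k}\,\mu_{s,k}$ with $x_{s,k}\ge0$. The flow through the node of type $\pm$ with flags $s$ and row $j$ is $\sum_kx_{s,k}\max\{\pm M_{jk},0\}$. So such a sum is balanced if and only if, for each $s$, the vector $(x_{s,k})_k$ lies in
\[
P=\{x\ge0:Mx=0\}.
\]
Writing $\bar\mu_{s,k}$ for the marginal vector of $\mu_{s,k}$, we see that the marginal cone $K$ is generated by the vectors
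\[
\gamma_s(x)=\sum_kx_k\,\bar\mu_{s,k}\qquad(s\in\{0,1\}^3,\ x\in P).
\]

\emph{The quotient.} For each distinguished column $k$, take the component that recognizes $k$. Consider the marginal coordinate in which this component has final value $1$ and the arc has type $(*,\textsf{out}_{111})$. After division by a constant, these coordinates define a linear map $\pi$. It vanishes on $\gamma_s(x)$ for $s\ne111$, and it sends $\gamma_{111}(x)$ to the distinguished coordinates of $x$. Hence $\pi(K)=C$. Put $F_0=K\cap\ker\pi$ and
\[
\Delta_k=\sum_s(-1)^{3-s_1-s_2-s_3}\,\bar\mu_{s,k}.
\]
If $k$ is not distinguished, then $\mu_{s,k}$ uses no move $\textsf{out}_s$. Each coordinate of $\bar\mu_{s,k}$ is then a sum, over the steps of the run, of terms that depend on at most two flags: the one stored by the component and the one being announced. So $\Delta_k=0$. It follows that
\[
\gamma_{111}(x)\equiv\sum_{k\text{ distinguished}}x_k\Delta_k\pmod{\spn F_0}.
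\]
Thus every point of $\spn K$ is congruent modulo $\spn F_0$ to a fixed linear function of its image under $\pi$. So $F_0$ spans the kernel of $\pi$ on $\spn K$, and Lemma~\ref{crit} applies.
\end{proof}

\section{From automata to graphs}\label{graphs}

This section proves the following.

\begin{proposition}\label{hec}
Consider a system as in Definition~\ref{system}, and suppose that
\[
\binom{n_0}{\lfloor n_0/2\rfloor}\ge g,\qquad \binom{n_1}{\lfloor n_1/2\rfloor}\ge3|Q|(|T|+1).
\]
Then its marginal cone is a minor of $H_n$ for $n=n_0+2n_1+4$.
\end{proposition}

For an arc $e$ with tail $(t,q)$, let $\lambda_0(e)$ be its tail, $\lambda_1(e)$ its head, and $\lambda_2(e)=(\rho t,q)$. A nonnegative function $\mu$ on arcs is a balanced circulation if and only if its push-forwards under $\lambda_0,\lambda_1,\lambda_2$ coincide. We denote this common function on nodes by $\nu$, and the total mass by $w$. The view of $\lambda_k(e)$ from a component depends only on the view $\alpha$ of $e$, and we write it as $\lambda_k(\alpha)$.

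\subsection{Construction of a face}

Partition $X=[n-1]$ into $X_0,X_1,X_2$ and $Y=\{c_0,c_1,c_2\}$, with $|X_0|=n_0$ and $|X_1|=|X_2|=n_1$. Throughout this section,
\[
I\subseteq X_0,\qquad J\subseteq X_1,\qquad J'\subseteq X_2,\qquad Y'\subseteq Y,\qquad R=I\cup J\cup J' .
\]
The set $I$ will select a component, and $J$ and $J'$ will select tests on arcs and on nodes. Subsets of a fixed cardinality serve as addresses, as in lower bounds for mimicking networks \cite{KR}.

Give each component $a$ its own subset $I_a\subseteq X_0$ of size $\lfloor n_0/2\rfloor$. For arc views $\alpha$, node views $\beta$ and node types $t$, define the following tests at component $a$:
\begin{itemize}[nosep]
\item an arc passes $[\alpha]$ if its view is $\alpha$, and passes $[\neg\beta]$ if the view of its tail is not $\beta$;
\item a node passes $[\beta]$ if its view is $\beta$, and passes $[t]$ if its type is $t$.
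\end{itemize}
Name the arc tests by distinct subsets of $X_1$ of size $\lfloor n_1/2\rfloor$, and the node tests likewise in $X_2$. Define a set of arcs by
\[
\mA(I,J)=\begin{cases}
\text{the arcs passing $J$ at $a$}&\text{if $I=I_a$ and $J$ names a test,}\\
\text{all arcs}&\text{if $|I|>\lfloor n_0/2\rfloor$ and $J$ names a test,}\\
\text{all arcs}&\text{if $|J|>\lfloor n_1/2\rfloor$,}\\
\es&\text{otherwise.}
\end{cases}
\]
Define a set of nodes $\mB(I,J')$ in the same way, with one exception: $\mB(I,[t])$ is the set of nodes of type $t$ for every $I$. Both $\mA$ and $\mB$ are increasing in each argument, and both are empty when the second argument is empty.

For a balanced circulation $\mu$, put
\[
p=\mu(\mA(I,J)),\qquad p'=\nu(\mB(I,J')),\qquad P_k=\mu\bigl(\mA(I,J)\cap\lambda_k^{-1}\mB(I,J')\bigr),
\]
and
\begin{equation}\label{model}
f_\mu(R\cup Y')=\begin{cases}0&\text{if }Y'=\es,\\ w-P_k&\text{if }Y'=\{c_k\},\\ 2w-p-p'&\text{if }|Y'|\ge2.\end{cases}
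\end{equation}
For each fixed $I$, the sets $\mA(I,J)$ and $\lambda_k^{-1}\mB(I,J')$ are defined by the view from a single component. Hence $f_\mu$ is a linear function of the marginal vector of $\mu$.

Call a function on subsets of $X$ a \emph{background} if it is the sum of a function of $(I,J)$, a function of $(I,J')$ and an affine function. Let $\mN$ be the space of $S\in\mE$ for which $f_S$ is a background.

\begin{lemma}\label{realize}
The space $\mN$ is spanned by points of $H_n$. For each balanced circulation $\mu$ there is an $S^\mu\in H_n\cap\mE$ such that $f_{S^\mu}-f_\mu$ is a background.
\end{lemma}

\begin{proof}
Write $z_A=\prod_{i\in A}z_i$. The backgrounds are spanned by the affine functions and the monomials $-z_{I\cup J}$ and $-z_{I\cup J'}$. So the first claim follows from Lemma~\ref{poly}.

For the second, take $0/1$ variables $u_e$ for the arcs and $u'_v$ for the nodes. With $K>2w$, consider
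\begin{multline*}
\sum_e\mu(e)u_e+\sum_v\nu(v)u'_v+\sum_{k=0}^2z_{c_k}\sum_e\mu(e)\bigl(1-u_eu'_{\lambda_k(e)}\bigr)\\
+K\sum_{I,J}z_{I\cup J}\sum_{e\in\mA(I,J)}(1-u_e)+K\sum_{I,J'}z_{I\cup J'}\sum_{v\in\mB(I,J')}(1-u'_v).
\end{multline*}
Its only nonlinear terms with positive coefficients are multiples of $z_{I\cup J}$ and $z_{I\cup J'}$, which are backgrounds. By Lemma~\ref{poly}, its minimum over $u,u'$ is realized in $H_n\cap\mE$ up to a background.

Let $z$ be the indicator of $R\cup Y'$. Setting all $u,u'$ to $1$ gives the value $2w$, so the second line vanishes at a minimizer. By monotonicity of $\mA$ and $\mB$, this means exactly that $u=1$ on $\mA(I,J)$ and $u'=1$ on $\mB(I,J')$. Note that $\sum_v\nu(v)u'_v=\sum_e\mu(e)u'_{\lambda_k(e)}$ for each $k$. There are three cases.
\begin{itemize}[nosep]
\item If $Y'=\es$, the minimum is $p+p'$.
\item If $Y'=\{c_k\}$, each arc contributes $\mu(e)(u+u'+1-uu')$, where $u=u_e$ and $u'=u'_{\lambda_k(e)}$. This is nondecreasing in both variables, so the minimum is $p+p'+w-P_k$.
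\item If $|Y'|\ge2$, use $u+1-uu'\ge1$ for one element of $Y'$ and $u'+1-uu'\ge1$ for another. The minimum is $2w$.
\end{itemize}
In each case the minimum is $f_\mu+p+p'$, and $p+p'$ is a background.
\end{proof}

Let $F$ be the smallest face of $H_n$ that contains $H_n\cap\mN$ and all the $S^\mu$. Then $F\subseteq\mE$. A point of $F$ might a priori be realized by a graph quite unlike those above. We show next that no new points arise modulo $\mN$.

\subsection{Rigidity of the face}

\begin{lemma}\label{rigid}
Every rational $S\in F$ is congruent modulo $\mN$ to some $S^\mu$.
\end{lemma}

\begin{proof}
Define linear forms in $S$ by
\begin{align*}
r(Y'|R)&=f_S(R\cup Y')-f_S(R)-\sum_{c\in Y'}\bigl(f_S(X)-f_S(X\setminus\{c\})\bigr),\\
\iota(R)&=f_S(I\cup J)+f_S(I\cup J')-f_S(I)-f_S(R).
\end{align*}
Their common kernel in $\mE$ is exactly $\mN$. At $S^\mu$ we have $r(Y'|R)=f_\mu(R\cup Y')$ and $\iota(R)=0$. The value at $S^\mu$ of a linear combination of these forms will be called its \emph{model value}. We use the following principle repeatedly.
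\begin{quote}
$(\star)$ If such a combination is nonnegative at all rational points of $F$, and its model value is zero for every $\mu$, then it vanishes on $F$.
\end{quote}
Indeed, rational points are dense in $F$. So the zero set of the combination in $F$ is a face, and it contains the points that define $F$.

Take a rational $S\in F$, scale it, and choose subspaces $V_i$ by Lemma~\ref{linear}. For each $c\in Y$ in turn, replace $V_c$ by $V_c\cap V_{X\setminus\{c\}}$. This changes the dimension function only by a multiple of $z_c$. Afterwards no $c\in Y$ contributes to $\dim V_X$ beyond the other subspaces, and so
\[
r(Y'|R)=\dim V_{Y'}-\dim(V_{Y'}\cap V_R),\qquad \iota(R)=\dim(V_{I\cup J}\cap V_{I\cup J'})-\dim V_I .
\]
Each step below holds for every rational point of $F$, so its conclusions may be used in later applications of $(\star)$.

\emph{Step 1: three isomorphisms.} By $(\star)$, all $\iota(R)$ vanish. Put $Z=V_Y$. For $k\ne l$, the nonnegative forms
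\[
\dim V_{c_k}+\dim V_{c_l}-\dim(V_{c_k}+V_{c_l})\qquad\text{and}\qquad\dim Z-\dim(V_{c_k}+V_{c_l})
\]
have model value zero. So $Z$ is the direct sum of any two of the $V_{c_k}$. These three spaces therefore have the same dimension. Its model value is $w$, and we denote it by $w$ as well.

Let $Z(R)=Z\cap V_R$. By \eqref{model}, the forms
\begin{equation}\label{forms}
\dim Z(R)=r(Y|\es)-r(Y|R),\qquad \dim(V_{c_k}\cap Z(R))=r(\{c_k\}|\es)-r(\{c_k\}|R)
\end{equation}
have model values $p+p'$ and $P_k$. Define
\[
U(I,J)=Z(I\cup J),\quad U'(I,J')=Z(I\cup J'),\quad U=U(X_0,X_1),\quad U'=U'(X_0,X_2).
\]
By $(\star)$ we have $V_{c_k}\cap U=V_{c_k}\cap U'=0$. So $U$ and $U'$ have dimension at most $w$, and then exactly $w$ by $(\star)$. Since $\iota$ vanishes, $U\cap U'\subseteq Z(X_0)$, and $Z(X_0)=0$ by $(\star)$. Hence $Z=U\oplus U'$. As in von Staudt's classical construction, it follows that
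\[
V_{c_k}=\{u-\theta_ku:u\in U\}
\]
for an isomorphism $\theta_k:U\to U'$.

The space $Z(R)$ contains $U(I,J)\oplus U'(I,J')$, and $(\star)$ gives equality. By \eqref{forms}, the three numbers
\begin{equation}\label{three}
\dim U(I,J),\qquad\dim U'(I,J'),\qquad\dim\bigl(\theta_kU(I,J)\cap U'(I,J')\bigr)
\end{equation}
are linear forms with model values $p$, $p'$ and $P_k$. Moreover, $r(Y'|R)$ is given by the right-hand side of \eqref{model} with these numbers in place of $p,p',P_k$. It remains to find one balanced circulation that produces all the numbers \eqref{three}.

Applying $(\star)$ to \eqref{three} gives two rules.
\begin{enumerate}[label=(R\arabic*)]
\item $U(I,J)$ is $0$ if $\mA(I,J)$ is empty, and is $U$ if $\mA(I,J)$ contains all arcs. The same holds for $U'$ and $\mB$.
\item If $\mA(I,J)$ is contained in, contains, or is disjoint from $\lambda_k^{-1}\mB(I,J')$, then $\theta_kU(I,J)$ respectively is contained in, contains, or has zero intersection with $U'(I,J')$.
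\end{enumerate}

\emph{Step 2: one component at a time.} Fix $a$. Abbreviate $U(I_a,[\alpha])$, $U(I_a,[\neg\beta])$ and $U'(I_a,[\beta])$ by $U_{a,\alpha}$, $U_{a,\neg\beta}$ and $U'_{a,\beta}$. By (R2), the space $\theta_0U_{a,\neg\beta}$ contains $U'_{a,\beta'}$ for all $\beta'\ne\beta$, and has zero intersection with $U'_{a,\beta}$. So the $U'_{a,\beta}$ are independent, and $w-\sum_\beta\dim U'_{a,\beta}\ge0$. By $(\star)$,
\begin{equation}\label{right}
U'=\bigoplus_\beta U'_{a,\beta},\qquad\text{and hence}\qquad\theta_0U_{a,\neg\beta}=\bigoplus_{\beta'\ne\beta}U'_{a,\beta'} .
\end{equation}
If $\alpha$ is not the view of any arc, then $U_{a,\alpha}=0$ by (R1). Otherwise (R2) gives $\theta_kU_{a,\alpha}\subseteq U'_{a,\lambda_k(\alpha)}$. A view $\alpha$ is determined by the pair $(\lambda_0(\alpha),\lambda_1(\alpha))$, so the $U_{a,\alpha}$ are independent. By $(\star)$ again,
\begin{equation}\label{left}
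U=\bigoplus_\alpha U_{a,\alpha},\qquad\text{and hence}\qquad\theta_k^{-1}U'_{a,\beta}=\bigoplus_{\lambda_k(\alpha)=\beta}U_{a,\alpha}.
\end{equation}

Next, $U'(\es,[t])\subseteq U'(I,[t])$, and the two dimensions have the same model value. So $U'_t=U'(I,[t])$ does not depend on $I$. By (R2) and \eqref{left}, it contains $U'_{a,\beta}$ for every view $\beta$ of type $t$. By $(\star)$, it is the sum of these spaces. Consequently, for $\sigma=(t,t')$, the space
\[
U_\sigma=\bigoplus_{\alpha\text{ of type }\sigma}U_{a,\alpha}=\theta_0^{-1}U'_t\cap\theta_1^{-1}U'_{t'}
\]
does not depend on $a$, and $U=\bigoplus_\sigma U_\sigma$.

\emph{Step 3: all components together.} We have not yet shown that the decompositions for different components have a common refinement. This is where the resets are used. For arcs $e$ and nodes $v$, put
\[
U_e=\bigcap_aU_{a,e_a},\qquad U'_v=\bigcap_aU'_{a,v_a}.
\]
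The $U_e$ are independent: a linear relation among them splits according to the view from component $1$, then from component $2$, and so on. The same holds for the $U'_v$. Let $\overline U=\bigoplus_eU_e$ and $\overline U{}'=\bigoplus_vU'_v$.

By \eqref{left}, $\theta_kU_e\subseteq U'_{\lambda_k(e)}$ for each $k$. For $k=0$ we have more. If $u\in\theta_0^{-1}U'_{(t,q)}$, then its part in $U_\sigma$ is zero unless $\sigma$ has tail $t$, and that part lies in $U_{a,(\sigma,q_a)}$ for every $a$. So $\theta_0\overline U=\overline U{}'$. Comparing dimensions, we get $\theta_k\overline U=\overline U{}'$ for all three $k$, and therefore
\begin{equation}\label{joint}
\theta_k^{-1}U'_v=\bigoplus_{\lambda_k(e)=v}U_e .
\end{equation}
Thus $\mu(e)=\dim U_e$ is a balanced circulation.

Let $\epsilon(\sigma)\ge0$ be $\dim U_\sigma$ minus the total flow on arcs of type $\sigma$. For $t\in T$, equation \eqref{left} gives
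\[
\theta_1U_{(*,t)}=U'_t=\theta_0U_{(t,*)},\qquad\theta_2U_{(t,*)}=U'_{\rho t}.
\]
Together with the balance of $\mu$, this shows that $\epsilon(*,t)=\epsilon(t,*)=\epsilon(\rho t,*)$. Suppose $t$ is a reset, to the state $q^0$ say. Then $\theta_1U_{(t,*)}\subseteq U'_{(*,q^0)}\subseteq\overline U{}'$, so $U_{(t,*)}\subseteq\overline U$ and $\epsilon(t,*)=0$. Every orbit of $\rho$ on $T$ contains a reset, so $\epsilon$ vanishes identically. Hence $U=\overline U$ and $U'=\overline U{}'$.

Now (R1) and Step 2 give, for all $I,J,J'$,
\[
U(I,J)=\bigoplus_{e\in\mA(I,J)}U_e,\qquad U'(I,J')=\bigoplus_{v\in\mB(I,J')}U'_v .
\]
By \eqref{joint}, the numbers \eqref{three} are exactly $p,p',P_k$ for this $\mu$. So $S$ and $S^\mu$ agree on all the forms $r$ and $\iota$, and $S-S^\mu\in\mN$. Rescaling $\mu$ undoes the scaling of $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hec}]
Let $\pi$ be the quotient map by $\mN$. The point $\pi(S^\mu)$ is a linear function of the marginal vector of $\mu$. It also determines that vector: the coordinate indexed by $(a,\alpha)$ is the model value of the second form in \eqref{forms}, with $k=0$, $I=I_a$, $J=[\alpha]$ and $J'=X_2$. So the points $\pi(S^\mu)$ form a cone isomorphic to the marginal cone, which is closed and pointed. By Lemma~\ref{rigid} and density, this cone is $\pi(F)$. By Lemma~\ref{realize}, $F\cap\mN$ spans $\mN$. Lemma~\ref{crit} completes the proof.
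\end{proof}

\section{Facets and extreme rays}\label{facets}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (b) is Proposition~\ref{upper}. For part (a), let $C\ne\{0\}$ be pointed, of size at most $L$. By Lemma~\ref{normal}, Proposition~\ref{select} and Lemma~\ref{circuit}, it is a minor of a cone that has a circuit with $g=O(\dim C+\log L)$ gates. By Proposition~\ref{auto}, it is a minor of the marginal cone of a system with $O(g)$ components, $O(\log g)$ local states and $17$ moves. In Proposition~\ref{hec} we can take
\[
n_0\le\log_2g+\tfrac12\log_2\log_2g+O(1),\qquad n_1\le\log_2\log_2g+\tfrac12\log_2\log_2\log_2g+O(1).
\]
So $C$ is a minor of $H_n$ for every $n\ge\log_2g+3\log_2\log_2g+O(1)$. This inequality holds when $g$ is at most a sufficiently small constant times $2^n/n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The upper bound is in Proposition~\ref{upper}. By Lemma~\ref{fold}, the cone over $\Pi_D$ has dimension $3$ and size $D^{O(1)}$. By Theorem~\ref{main}, it is a minor of $H_n$ for some $D=2^{\Omega(2^n/n^3)}$. So $H_n$ has more than $2^D$ facets and more than $2^D$ extreme rays.

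At most $2^{(\sqrt D+1)2^n}$ integer vectors of length $2^n-1$ have all entries of at most $\sqrt D$ binary digits. This number is $o(2^D)$, which proves the last claim.
\end{proof}

The bounds are unaffected, apart from the constants, if we count orbits under the $(n+1)!$ symmetries of $H_n$. They also limit any attempt to list the facets by explicit families. A family whose members are specified by at most $2^{2^n/n^4}$ bits contains only a vanishing fraction of the facets.

Theorem~\ref{main} relates the HEC to the polyhedra of combinatorial optimization. The cone over a $0/1$-polytope in $\RR^d$ has size $O(d2^d)$, since we can list its vertices. This gives the following.

\begin{corollary}
The cone over any $0/1$-polytope in $\RR^d$ is a minor of $H_n$ for some $n=\log_2d+O(\log\log d)$. In particular, the face lattices of the cut polytope and the travelling salesman polytope on $k$ points are intervals in the face lattice of $H_n$ for some $n=2\log_2k+O(\log\log k)$.
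\end{corollary}

Let $H_{N,n}$ be the convex hull of the vectors realized in $K_N$. Avis and Hern\'andez-Cuenca define $m_{ine}(n)$ as the least $N$ for which every facet of $H_n$ is a facet of $H_{N,n}$. This parameter governs their first method of computing $H_n$, and they ask whether its logarithm is polynomially bounded \cite[Problem 5]{AH}. It is not, even if we only want a constant fraction of the facets.

\begin{corollary}
For some $c>0$ and all $N\le2^{c2^n/n^3}$, only a fraction $o(1)$ of the facets of $H_n$ are facets of $H_{N,n}$.
\end{corollary}

\begin{proof}
Choosing a minimum cut for each $I$ divides the space of weights on $K_N$ into cones defined by inequalities with coefficients $0,\pm1$. On each of these cones, $S$ is a linear function with $0/1$ coefficients. By Cramer's rule, $H_{N,n}$ is generated by integer vectors whose entries have $O(N^2\log N)$ bits. Its facets therefore have integer coefficients with $O(2^nN^2\log N)$ bits. Now apply Theorem~\ref{count}.
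\end{proof}

Our construction uses quotients to discard the backgrounds, the runs with flags other than $111$, and the edge of the polygon that selects $E$. We do not know whether this is necessary.

\begin{problem}
Does Theorem~\ref{main}(a) hold with faces in place of minors?
\end{problem}

\begin{problem}
Close the gap between $2^n/n^3$ and $2^n/\sqrt n$ in Theorems~\ref{main} and \ref{count}.
\end{problem}

\section{Conclusion}

Up to $O(\log n)$ terminals, the cones that occur as minors of $H_n$ are exactly those allowed by two necessary conditions: their dimension is at most exponential, and they have a linear description of at most doubly exponential size. A description of all holographic entropy inequalities would therefore have to contain a description of the facets of every such cone. The inequalities found so far, with their small coefficients, are not typical for large $n$.

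These results are asymptotic and do not bear on the computation of $H_6$. They also leave open the classification of natural subclasses, such as the facets with bounded coefficients or with a given symmetry.

\begin{thebibliography}{99}\small

\bibitem{AH} D.~Avis and S.~Hern\'andez-Cuenca, On the foundations and extremal structure of the holographic entropy cone, \emph{Discrete Appl. Math.} 328 (2023) 16--39, arXiv:2102.07535.

\bibitem{Bao} N.~Bao, S.~Nezami, H.~Ooguri, B.~Stoica, J.~Sully and M.~Walter, The holographic entropy cone, \emph{JHEP} 09 (2015) 130.

\bibitem{BN} A.~Ben-Tal and A.~Nemirovski, On polyhedral approximations of the second-order cone, \emph{Math. Oper. Res.} 26 (2001) 193--205.

\bibitem{BS} L.~J.~Billera and A.~Sarangarajan, All 0-1 polytopes are traveling salesman polytopes, \emph{Combinatorica} 16 (1996) 175--188.

\bibitem{BM} A.~Billionnet and M.~Minoux, Maximizing a supermodular pseudoboolean function: a polynomial algorithm for supermodular cubic functions, \emph{Discrete Appl. Math.} 12 (1985) 1--11.

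\bibitem{BFMP} Y.~Bogomolov, S.~Fiorini, A.~Maksimenko and K.~Pashkovich, Small extended formulations for cyclic polytopes, arXiv:1401.8138.

\bibitem{CLY} B.~Czech, Y.~Liu and B.~Yu, Two infinite families of facets of the holographic entropy cone, \emph{SciPost Phys.} 17 (2024) 084.

\bibitem{CSWZ} B.~Czech, S.~Shuai, Y.~Wang and D.~Zhang, Holographic entropy inequalities and the topology of entanglement wedge nesting, \emph{Phys. Rev. D} 109 (2024) L101903.

\bibitem{DO} J.~A.~De Loera and S.~Onn, All linear and integer programs are slim 3-way transportation programs, \emph{SIAM J. Optim.} 17 (2006) 806--821.

\bibitem{Hay} P.~Hayden, S.~Nezami, X.-L.~Qi, N.~Thomas, M.~Walter and Z.~Yang, Holographic duality from random tensor networks, \emph{JHEP} 11 (2016) 009.

\bibitem{HC} S.~Hern\'andez-Cuenca, Holographic entropy cone for five regions, \emph{Phys. Rev. D} 100 (2019) 026004.

\bibitem{HHJ} S.~Hern\'andez-Cuenca, V.~E.~Hubeny and H.~F.~Jia, Holographic entropy inequalities and multipartite entanglement, \emph{JHEP} 08 (2024) 238.

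\bibitem{HHR} S.~Hern\'andez-Cuenca, V.~E.~Hubeny and M.~Rota, The holographic entropy cone from marginal independence, \emph{JHEP} 09 (2022) 190.

\bibitem{HL} V.~E.~Hubeny and Y.~Liu, Tripartite form universality in holographic entropy inequalities, arXiv:2609.22504.

\bibitem{IP} A.~W.~Ingleton and M.~J.~Piff, Gammoids and transversal matroids, \emph{J. Combin. Theory Ser. B} 15 (1973) 51--68.

\bibitem{JC} X.-X.~Ju and B.~Czech, Not all holographic entropy inequalities are free of area law ultraviolet divergences, arXiv:2611.21726.

\bibitem{KM} D.~Kleitman and G.~Markowsky, On Dedekind's problem: the number of isotone Boolean functions II, \emph{Trans. Amer. Math. Soc.} 213 (1975) 373--390.

\bibitem{Koz} D.~Kozen, Lower bounds for natural proof systems, \emph{Proc. 18th FOCS} (1977) 254--266.

\bibitem{KR} R.~Krauthgamer and I.~Rika, Mimicking networks and succinct representations of terminal cuts, \emph{Proc. 24th SODA} (2013) 1789--1799.

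\bibitem{Mas} J.~H.~Mason, On a class of matroids arising from paths in graphs, \emph{Proc. London Math. Soc.} (3) 25 (1972) 55--74.

\bibitem{PW} D.~Pr\r{u}\v{s}a and T.~Werner, Universality of the local marginal polytope, \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 37 (2015) 898--904.

\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Yar} D.~Yarotsky, Error bounds for approximations with deep ReLU networks, \emph{Neural Networks} 94 (2017) 103--114.

\bibitem{ZCJ} S.~\v{Z}ivn\'y, D.~A.~Cohen and P.~G.~Jeavons, The expressive power of binary submodular functions, \emph{Discrete Appl. Math.} 157 (2009) 3347--3358.

\end{thebibliography}

\end{document}
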